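\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\OPTb}{\mathsf{OPT}_{\mathrm b}}
\newcommand{\Bmax}{B_{\max}}

\title{A Tight Bound for Online Flexible Busy Time Scheduling\\ on Heterogeneous Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider online busy time scheduling of jobs with release times, deadlines and a common processing time $p$, on machines that differ in cost and capacity. The best competitive ratios known, due to Calinescu, C\u alinescu, Davies, Khuller and Zhang, are $8(2p-1)/p$ for deterministic algorithms and $4(2p-1)/(p\ln 2)$ for randomized ones.

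We give a deterministic algorithm with ratio $4(2p-1)/p$, which improves on both. For unit-processing-time jobs this matches the known lower bound, so the optimal deterministic ratio is exactly $4$. The ratio $4$ cannot be achieved for all $p$: we prove a deterministic lower bound of $4.4$ for large $p$. When the cost of a batch is concave in its size, we also give a randomized algorithm with ratio $e(2p-1)/p$.
\end{abstract}

\section{Introduction}

Busy time scheduling models a client who rents machines and pays for a machine whenever it runs at least one job, however light its load. There are $K$ machine types, known in advance and each in unlimited supply. A machine of type $k$ runs up to $B_k\in\mathbb Z_{\ge1}$ jobs at a time and costs $c_k\ge 1$ for every timeslot in which it is busy.

Each of $n$ jobs needs $p$ consecutive timeslots on a single machine. Job $j$ must be executed inside its \emph{window} $[r_j,d_j]$, whose endpoints are nonnegative integers with $d_j-r_j\ge p-1$. The algorithm learns of $j$ and of its deadline $d_j$ at the release time $r_j$. A job may be started on a busy machine that has room for it. An algorithm is \emph{$R$-competitive} if on every input its cost is at most $R$ times the optimal offline cost $\OPT$. For randomized algorithms we take the expected cost and assume an oblivious adversary.

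The central decision arises when a job can wait no longer. A small machine handles that job cheaply. A large machine also clears other waiting jobs at a good rate, but those jobs might have had a free ride later.

Calinescu, C\u alinescu, Davies, Khuller and Zhang \cite{CCDKZ} introduced this problem. They gave a deterministic $8(2p-1)/p$-competitive algorithm and a randomized $4(2p-1)/(p\ln2)$-competitive one. For $p=1$ and every $\epsilon>0$, they showed that no deterministic algorithm is $(4-\epsilon)$-competitive and no randomized algorithm is $(e-\epsilon)$-competitive \cite[Theorems 3 and 4]{CCDKZ}. We know of no later improvement to these bounds.

\subsection{Our results}

Our main theorem closes the deterministic gap for $p=1$ and halves the upper bound for every $p$. Let $\Bmax$ be the largest capacity.

\begin{theorem}\label{thm:main}
There is a deterministic $4(2p-1)/p$-competitive online algorithm for busy time scheduling on heterogeneous machines with uniform processing time $p$. It runs in time $O(n\log n)$, after a preprocessing of the machine types that takes time polynomial in $K$ and $\Bmax$.
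\end{theorem}

Together with the lower bound of \cite{CCDKZ}, this shows that \emph{the optimal deterministic competitive ratio for unit-processing-time jobs is exactly $4$}. For every $p$ our ratio is also below the previous randomized one.

The algorithm of \cite{CCDKZ} rounds costs to powers of $2$ and moves through the rounded types one by one. We do not round. Instead we compute a sequence of types, called a \emph{ladder}, which may skip some types and repeat others. The ladder is built from the top down, using a weight on sets of machines in which the most expensive machine counts twice.

Our second result concerns randomization. Let $f(x)$ be the least total cost of a multiset of machines with total capacity at least $x$.

\begin{theorem}\label{thm:concave}
Suppose that an upper bound $\bar n$ on the number of jobs is known. Let $\varphi$ be concave and nondecreasing, with $\varphi(0)=0$ and $f(x)\le\varphi(x)\le\gamma f(x)$ for $x=1,\dots,\bar n$. Then there is a randomized $e\gamma(2p-1)/p$-competitive online algorithm.
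\end{theorem}

In particular, the ratio is $e$ for unit jobs when $f$ is concave on $\{0,\dots,\bar n\}$. For $p=1$ the constant $e$ in the theorem cannot be lowered (Subsection~\ref{sec:concave-proof}).

It is natural to hope that the factor $(2p-1)/p$ is an artifact, and that $4$ is the answer for every $p$. This is false.

\begin{theorem}\label{thm:lb}
For every sufficiently large $p$, no deterministic online algorithm is $4.4$-competitive for jobs of processing time $p$.
\end{theorem}

We do not determine the optimal ratio for any $p\ge2$, nor the optimal randomized ratio for arbitrary machine types.

\subsection{Related work}

\textbf{Busy time scheduling.}
Jobs without slack on heterogeneous machines were studied by Ren and Tang \cite{RT20} and by Liu and Tang \cite{LT21}. For flexible jobs of equal length on identical machines, Albers and van der Heijden \cite{AH} give a $2$-competitive algorithm. For unbounded capacity, Liu, Khuller and Tang \cite{LKT} present a deterministic lower bound of $2$, which they attribute to Calinescu, and a randomized upper bound of $1/\ln2$. With unit jobs, the offline version of our problem can be solved by dynamic programming \cite{ELR}.

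\textbf{Bidding and aggregation.}
The constants $4$ and $e$ are the optimal ratios for online bidding \cite{CKNY} and for multi-option ski rental \cite{SLLA}. They are also optimal for aggregation with deadlines on a line, by Bienkowski et al.\ \cite{BBB} in the deterministic case and by Lu \cite{Lu} in the randomized case. On the line, one service handles any number of requests, so there are no capacities to account for.

\textbf{Ideas taken from earlier work.}
From \cite{CCDKZ} we take the reduction to batches that last $2p-1$ timeslots, the principle of moving to a larger machine only when earlier batches were filled by urgent jobs, and the nested phases in the lower bound. Theorem~\ref{thm:concave} uses the randomly shifted geometric grid of \cite{CKNY,Lu}. The device of releasing flexible jobs while a machine is running, which we use for Theorem~\ref{thm:lb}, comes from the lower-bound arguments in \cite{AH,LKT}.

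\subsection{Preliminaries}\label{sec:prelim}

Section~\ref{sec:concave} proves Theorem~\ref{thm:concave} as a warm-up. Sections~\ref{sec:general} and~\ref{sec:lb} prove Theorems~\ref{thm:main} and~\ref{thm:lb}. The preprocessing time is analyzed in Appendix~\ref{app:ladder}. Here we set up the framework shared by both algorithms.

A \emph{batch} $X$ has a type $k$, a time $\tau(X)$, and a set of at most $B_k$ jobs whose windows contain $\tau(X)$. It costs $c_k$, and it is \emph{full} if it holds $B_k$ jobs. Let $\OPTb$ be the least cost of a family of batches containing all the jobs. The next two propositions adapt \cite[Section 3.1]{CCDKZ}.

\begin{proposition}\label{prop:opt}
$\OPTb\le\OPT/p$.
\end{proposition}

\begin{proof}
Consider a maximal busy interval $[a,b]$ of a machine in an optimal schedule. Mark the timeslots $a+p-1,a+2p-1,\dots$ that lie in it. There are at most $(b-a+1)/p$ marks, and every job executed in the interval is running at exactly one of them. For each mark, form a batch of the machine's type from the jobs it is running at that mark.
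\end{proof}

Order the jobs by deadline, breaking ties by order of arrival. A \emph{first-fit algorithm} gives each job a \emph{turn}, in this order. In the turn of $j$ it may open batches with time $d_j$, and this decision depends only on $j$ and the earlier jobs. It then puts $j$ into the first batch, in order of opening, that has time at least $r_j$ and is not full. We write $X_1,X_2,\dots$ for the batches in order of opening, and set $\tau_i=\tau(X_i)$ and $\tau_0=-1$. The times $\tau_i$ are nondecreasing.

\begin{proposition}\label{prop:online}
If a first-fit algorithm places every job and opens batches of total cost $A$, then the jobs can be scheduled online at cost at most $(2p-1)A$.
\end{proposition}

\begin{proof}
Give each batch its own machine, and start a job $j$ of $X_i$ at time $\min\{\tau_i,\,d_j-p+1\}$. This respects the window of $j$. The machine is busy only within $[\tau_i-p+1,\tau_i+p-1]$, which gives the cost bound.

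We must check that the jobs to be started at a timeslot $t$, and their batches, are known at $t$. All jobs with deadline at most $t+p-1$ have been released by then, and they form an initial segment of the order. So their turns can be carried out. This reveals the batch of every job with $d_j-p+1=t$, as well as all batches with time at most $t$.

By the first-fit rule, a batch $X_i$ of type $k$ ends up with the first $B_k$ jobs (or all of them, if there are fewer) among those that are released by $\tau_i$ and do not go to $X_1,\dots,X_{i-1}$. By induction on $i$, the final contents of all batches with time at most $t$ are therefore known at $t$.
\end{proof}

Call a job $j$ \emph{blocked} if, in its turn, every batch opened so far with time at least $r_j$ is full.

\begin{lemma}\label{lem:blocked}
Suppose that $j$ is blocked when the open batches are $X_1,\dots,X_{i-1}$. Let $h\in\{1,\dots,i\}$ be the least index such that $X_h,\dots,X_{i-1}$ are all full. Then the windows of $j$ and of all jobs in $X_h,\dots,X_{i-1}$ lie in $(\tau_{h-1},d_j]$.
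\end{lemma}

\begin{proof}
By the order of turns, these jobs have deadlines at most $d_j$. If $h=1$, we are done. Otherwise $X_{h-1}$ is not full and never has been. It was already open when each of these jobs was placed or found to be blocked, and it received none of them. So all of them are released after $\tau_{h-1}$.
\end{proof}

\section{Warm-up: Concave Costs}\label{sec:concave}

\subsection{Proof of Theorem~\ref{thm:concave}}\label{sec:concave-proof}

In its turn, give job $j$ a \emph{color} $\kappa(j)$: the least positive integer that is not the color of an earlier job with deadline in $[r_j,d_j]$. Colors are at most $\bar n$. If two windows intersect, then the deadline of the earlier job lies in the window of the later one. Hence jobs with intersecting windows have different colors.

Give job $j$ the price $\pi_j=\varphi(\kappa(j))-\varphi(\kappa(j)-1)$. The jobs of any batch have distinct colors. So, by concavity, a batch of type $k$ holding $x\ge1$ jobs has total price at most $\varphi(x)\le\gamma f(x)\le\gamma c_k$. Therefore
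\begin{equation}\label{eq:prices}
\sum_j\pi_j\le\gamma\,\OPTb .
\end{equation}

Draw $U$ uniformly from $[0,1)$ and set $v_i=e^{i+U}$ for $i\in\mathbb Z$. Let \emph{band} $i$ be the set of colors $x\le\bar n$ with $v_{i-1}<\varphi(x)\le v_i$. We use the following first-fit algorithm. In the turn of a job whose color is the smallest in its band $i$, open a cheapest collection of batches whose total capacity is at least the size of that band. If $y$ is the largest color in the band, this costs at most $f(y)\le\varphi(y)\le v_i$.

\emph{Every job is placed.} We first exhibit some valid assignment of the jobs to the batches. Let $x$ be the smallest color in the band of $\kappa(j)$. By the coloring rule, some job of color $x$, either $j$ or an earlier job, has its deadline in the window of $j$. Assign $j$ to the collection opened in that job's turn. The jobs assigned to one collection have intersecting windows, so they have distinct colors from one band, and they fit.

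This assignment puts every job into a batch opened no later than its turn. Now suppose that first-fit failed for the first time at $j$. By Lemma~\ref{lem:blocked}, the jobs up to $j$ with windows in $(\tau_{h-1},d_j]$ would outnumber the places in the open batches with time in that interval. This contradicts the assignment just constructed.

\emph{Expected cost.} If a job of color $x$ opens batches for band $i$, then $\varphi(x-1)\le v_{i-1}<\varphi(x)$, and the cost is at most $e\,v_{i-1}$. The random points $v_i$ have intensity $dz/z$ on $(0,\infty)$. So the expected cost of the turn of $j$ is at most
\[
\int_{\varphi(\kappa(j)-1)}^{\varphi(\kappa(j))} e z\,\frac{dz}{z}=e\,\pi_j .
\]
The theorem follows from \eqref{eq:prices} and Propositions~\ref{prop:opt} and~\ref{prop:online}. \qed

\medskip
To see that $e$ cannot be replaced by a smaller constant when $p=1$, consider the hard instances of \cite[Theorem 4]{CCDKZ}. There, the largest machine can hold all the jobs, the capacities grow by very large factors, and consecutive costs differ by at most a factor $\eta$ that can be taken arbitrarily close to $1$. In these instances $c_{k-1}\le f(x)\le c_k$ for $B_{k-1}<x\le B_k$, and the piecewise linear function through the origin and the points $(B_k,c_k)$ is concave. Multiplied by $\eta$, this function satisfies our hypothesis with $\gamma=\eta^2$.

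\subsection{Difficulty with general costs}

For general machine types the argument above can lose a factor of $2$. With a single type of cost $1$ and capacity $B$, we have $f(1)=f(B)=1$ and $f(B+1)=2$. Every concave majorant of $f$ is then at least $2-1/B$ at $B$. The problem is that the optimum can use spare places on machines it needs anyway, so the algorithm must use its own spare places as well.

The following informal picture guides the general algorithm. Give each optimal machine of cost $c$ a credit of $4c$. As in online bidding, one machine may need all of its credit to pay for a climb through larger and larger types. When several optimal machines together force a climb, all but one of them may already have spent $2c$ on separate, unsuccessful climbs. So we should count on full credit from one machine, and on half credit from the others.

\section{An Online Algorithm for the General Case}\label{sec:general}

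Theorem~\ref{thm:main} rests on the following lemma.

\begin{lemma}\label{lem:core}
For arbitrary machine types, there is a deterministic first-fit algorithm that places every job and opens batches of total cost at most $4\,\OPTb$.
\end{lemma}

The competitive ratio in Theorem~\ref{thm:main} is immediate from this lemma and Propositions~\ref{prop:opt} and~\ref{prop:online}. We construct the ladder in Subsection~\ref{sec:ladder} and prove the key inequality in Subsection~\ref{sec:merge}. The algorithm, its analysis and its running time are in Subsection~\ref{sec:alg}.

\subsection{Ladders}\label{sec:ladder}

For a finite multiset $M$ of machines, let $c(M)$ be its total cost and $B(M)$ its total capacity. Let $\max(M)$ be the cost of its most expensive machine, with $\max(\emptyset)=0$. The \emph{weight} of $M$ is
\[
w(M)=c(M)+\max(M).
\]
We write $+$ and $-$ for the sum and difference of multisets. We will use two simple facts: $w(M+M')\le w(M)+2c(M')$, and $w(M-Q)\le w(M)-c(Q)$ for $Q\subseteq M$.

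\begin{definition}
For an infinite sequence of types $k_1,k_2,\dots$, let $S_\ell=\sum_{i\le\ell}c_{k_i}$ and $N_\ell=\sum_{i\le\ell}B_{k_i}$, with $S_0=N_0=0$. The sequence is a \emph{ladder} if, for every $\ell\ge0$, every multiset $M$ with $B(M)>N_\ell$ satisfies
\[
\mathrm{(L1)}\quad w(M)>S_\ell,\qquad\qquad \mathrm{(L2)}\quad 2w(M)\ge S_{\ell+1}.
\]
\end{definition}

\begin{lemma}\label{lem:ladder}
Every finite set of machine types has a ladder.
\end{lemma}

\begin{proof}
For $z\ge0$, let $G(z)=\max\{B(M):w(M)\le z\}$. It suffices to find types $k_1,k_2,\dots$ and numbers $z_0,z_1,\dots$ such that, for all $\ell\ge0$,
\begin{equation}\label{eq:ladder}
G(z_\ell)\le N_\ell,\qquad S_\ell\le z_\ell,\qquad S_{\ell+1}\le 2z_\ell .
\end{equation}
Indeed, $B(M)>N_\ell$ then forces $w(M)>z_\ell$, which gives (L1) and (L2).

\emph{Finite ladders.} We claim that for each $z\ge0$ there are an integer $h\le G(z)$, types $k_1,\dots,k_h$, and numbers $z_0,\dots,z_h$ with $z_h=z$, such that the first two inequalities of \eqref{eq:ladder} hold for $\ell\le h$ and the third holds for $\ell<h$.

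We use induction on $G(z)$. If $G(z)=0$, take $h=0$. Otherwise, let $M$ have least weight among the multisets of capacity $G(z)$, so that $w(M)\le z$. Let $k$ be the type of any machine in $M$, and set $z'=w(M)-c_k$. Then:
\begin{itemize}
\item $G(z')<G(z)$, by the choice of $M$;
\item $G(z)\le G(z')+B_k$, because removing that machine from $M$ leaves weight at most $z'$;
\item $w(M)\le 2z'$, because $w(M)\ge2c_k$.
\end{itemize}
Take the sequences for $z'$, which end in $z_{h-1}=z'$, and append $k_h=k$ and $z_h=z$. We obtain $N_h\ge G(z')+B_k\ge G(z)$ and $S_h\le z'+c_k=w(M)\le\min\{z_h,\,2z_{h-1}\}$. This proves the claim.

\emph{The infinite tail.} Let $*$ be a type minimizing $c_k/B_k$. For integers $i\ge1$, set $\delta(i)=G(ic_*)-iB_*$. These numbers are nonpositive integers, so $\delta$ attains a maximum. Let $i_0$ be its least maximizer.

Take the finite sequences for $z=i_0c_*$, and continue with $k_{h+t}=*$ and $z_{h+t}=(i_0+t)c_*$ for $t\ge1$. For every $t\ge0$, the choice of $i_0$ gives
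\[
G(z_{h+t})\le G(z_h)+tB_*\le N_{h+t}.
\]
Also $S_{h+t}\le z_{h+t}$, and $S_{h+t+1}\le(i_0+t+1)c_*\le2z_{h+t}$. So \eqref{eq:ladder} holds for all $\ell$.
\end{proof}

Fix a ladder for the rest of this section.

\subsection{A merging lemma}\label{sec:merge}

Suppose that each of two multisets has more capacity than the first $\ell-1$ types of the ladder together. The next lemma merges them so that the drop in $2w$ pays for the first $\ell$ types, while the capacity lost is at most what those $\ell$ types supply.

\begin{lemma}\label{lem:merge}
Let $\ell\ge1$, and let $P,P'$ be multisets with $B(P)>N_{\ell-1}$ and $B(P')>N_{\ell-1}$. Then there is $P''\subseteq P+P'$ with $B(P'')>N_{\ell-1}$ and
\[
B(P'')\ge B(P)+B(P')-N_\ell,\qquad 2w(P'')\le 2w(P)+2w(P')-S_\ell .
\]
\end{lemma}

\begin{proof}
By symmetry, assume that $\max(P')\le\max(P)$. Let $Q\subseteq P'$ be inclusion-maximal subject to $w(Q)\le S_\ell$, and set $P''=P+(P'-Q)$. Then $B(P'')\ge B(P)>N_{\ell-1}$. By (L1) we have $B(Q)\le N_\ell$, which gives the other bound on the capacity.

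Since $\max(P'')=\max(P)$, we have
\[
w(P'')=w(P)+w(P')-\bigl(c(Q)+\max(P')\bigr).
\]
It remains to show that $2c(Q)+2\max(P')\ge S_\ell$. If $Q=P'$, the left side is $2w(P')$, and (L2) with index $\ell-1$ applies. Otherwise, adding a machine of $P'-Q$ to $Q$ gives weight greater than $S_\ell$, and that weight is at most $c(Q)+2\max(P')$.
\end{proof}

\subsection{The core algorithm and its analysis}\label{sec:alg}

Algorithm~\ref{alg:core} opens a batch only for a blocked job. Each batch $X_i$ gets a \emph{rank} $\rho_i$, which is its position on the ladder.

\begin{algorithm}[htb]
\caption{The core algorithm}\label{alg:core}
\begin{algorithmic}
\For{each job $j$, in order of deadline}
  \If{$j$ is blocked}
    \State Let $X_1,\dots,X_{i-1}$ be the batches opened so far.
    \State Let $h(i)\in\{1,\dots,i\}$ be least such that $X_{h(i)},\dots,X_{i-1}$ are all full.
    \State $\rho_i\gets 1+\max\{\rho_g: h(i)\le g<i\}$, where $\max\emptyset=0$.
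    \State Open a batch $X_i$ with type $k_{\rho_i}$ and time $d_j$.
  \EndIf
  \State Put $j$ into the first batch that has time at least $r_j$ and is not full.
\EndFor
\end{algorithmic}
\end{algorithm}

Every job is clearly placed. For the analysis, associate with $X_i$ the \emph{block} $T_i=\{h(i),\dots,i\}$ and the interval $I_i=(\tau_{h(i)-1},\tau_i]$.

If $g\in T_i$, then $T_g\subseteq T_i$. This is clear when $h(i)=1$. Otherwise, $X_{h(i)-1}$ is not full when $X_i$ is opened, so it was not full when $X_g$ was opened either.

Consequently $T_i\setminus\{i\}$ is partitioned into blocks: first $T_{i-1}$, then the block ending just before $T_{i-1}$, and so on. We call the last indices of these blocks the \emph{children} of $i$. The intervals of the children are pairwise disjoint and lie in $I_i$. The largest rank in any block belongs to its last index. Hence, if $i$ has children, the largest of their ranks is $\rho_i-1$.

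Fix a family of batches of cost $\OPTb$ that contains all the jobs. Let $O_i$ be the multiset of machines used by those of its batches whose time lies in $I_i$. Let $A_i$ and $D_i$ be the total cost and the total capacity of the algorithm's batches with index in $T_i$.

By Lemma~\ref{lem:blocked}, the interval $I_i$ contains the windows of the blocked job and of the $D_i-B_{k_{\rho_i}}$ jobs that fill $X_{h(i)},\dots,X_{i-1}$. Therefore
\begin{equation}\label{eq:overflow}
B(O_i)>D_i-B_{k_{\rho_i}} .
\end{equation}

\begin{lemma}\label{lem:invariant}
For every $i$ there is $P_i\subseteq O_i$ such that
\begin{align}
B(P_i)&\ge N_{\rho_i}+B(O_i)-D_i,\label{eq:cap}\\
2w(P_i)&\le S_{\rho_i}+4c(O_i)-A_i.\label{eq:credit}
\end{align}
Moreover, $B(P_i)>N_{\rho_i-1}$ and $A_i\le4c(O_i)$.
\end{lemma}

\begin{proof}
The last sentence follows from the two displayed inequalities. Indeed, \eqref{eq:overflow} and \eqref{eq:cap} give $B(P_i)>N_{\rho_i-1}$. Then (L2) gives $2w(P_i)\ge S_{\rho_i}$, and \eqref{eq:credit} yields $A_i\le4c(O_i)$.

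We construct $P_i$ by induction on $i$. If $i$ has no children, then $\rho_i=1$, $D_i=N_1$ and $A_i=S_1$. In this case $P_i=O_i$ works, since $w(O_i)\le2c(O_i)$.

Otherwise, list the children as $g_1,\dots,g_q$ so that their ranks satisfy $\ell_1\ge\dots\ge\ell_q$. Thus $\ell_1=\rho_i-1$. Set $Q_1=P_{g_1}$. For $a=2,\dots,q$, let $Q_a$ be the result of applying Lemma~\ref{lem:merge} to $Q_{a-1}$ and $P_{g_a}$ with $\ell=\ell_a$. The lemma applies at every step, because
\[
B(Q_{a-1})>N_{\ell_{a-1}-1}\ge N_{\ell_a-1}
\qquad\text{and}\qquad
B(P_{g_a})>N_{\ell_a-1}.
\]

The children have disjoint intervals inside $I_i$, so we can write $O_i=O_{g_1}+\dots+O_{g_q}+L$ for a multiset $L$. Set $P_i=Q_q+L$.

By Lemma~\ref{lem:merge}, and by \eqref{eq:cap} for the children,
\begin{align*}
B(P_i)&\ge\sum_{a=1}^q B(P_{g_a})-\sum_{a=2}^q N_{\ell_a}+B(L)\\
&\ge N_{\ell_1}+B(O_i)-\sum_{a=1}^q D_{g_a}
\;=\;N_{\rho_i}+B(O_i)-D_i .
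\end{align*}
The last step uses $D_i=\sum_aD_{g_a}+B_{k_{\rho_i}}$ and $N_{\rho_i}=N_{\ell_1}+B_{k_{\rho_i}}$.

Similarly, by Lemma~\ref{lem:merge}, and by \eqref{eq:credit} for the children,
\begin{align*}
2w(P_i)&\le\sum_{a=1}^q 2w(P_{g_a})-\sum_{a=2}^q S_{\ell_a}+4c(L)\\
&\le S_{\ell_1}+4c(O_i)-\sum_{a=1}^q A_{g_a}
\;=\;S_{\rho_i}+4c(O_i)-A_i . \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
Partition the indices of all the algorithm's batches into blocks: take the block of the last batch, then the block ending just before it, and so on. The intervals of these blocks are pairwise disjoint. Summing $A_i\le4c(O_i)$ over these blocks bounds the total cost by $4\,\OPTb$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the running time remains. The ladder is computed in Appendix~\ref{app:ladder}.

Keep two priority queues, both in the order of turns. One holds the released jobs that have not had their turn, and the other holds the released jobs that have not been started. Keep the batches in a balanced search tree, where each subtree records its largest rank and whether it contains a batch that is not full. Fullness here counts only jobs that have had their turn. A turn then takes time $O(\log n)$.

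At timeslot $t$, carry out the turns of the jobs with deadline $t+p-1$, and start those among them that have not been started. Then fill the remaining places on the machines of the batches with time $t$, in order of opening, from the second queue. As shown in Proposition~\ref{prop:online}, these are the jobs that first-fit will later put into those batches. Only $O(n)$ timeslots need any action, so the total time is $O(n\log n)$.
\end{proof}

\section{A Lower Bound on the Competitive Ratio}\label{sec:lb}

This section proves Theorem~\ref{thm:lb}. The adversary first plays online bidding, using jobs that must start immediately. It then makes the algorithm pay extra for its last bid: the algorithm must either keep that machine running or pay for a large machine again later.

Throughout, let $\alpha=0.225$. We need a variant of the standard lower bound for bidding, with a surcharge on the last bid.

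\begin{lemma}\label{lem:bid}
Let $1=x_0\le x_1<\dots<x_L$ with $x_L\ge4.43^{2000}$. Then some $k\in\{1,\dots,L\}$ satisfies $x_1+\dots+x_k+\alpha x_k>4.43\,x_{k-1}$.
\end{lemma}

\begin{proof}
Suppose not, and write $R=4.43$. Then $x_k\le Rx_{k-1}$ for all $k$, so $L\ge2000$. Let $q_k=(x_1+\dots+x_k)/x_k$, so that $q_1=1$.

For $2\le k\le L$ and $q=q_{k-1}$, our assumption reads $(1+\alpha)x_k\le(R-q)x_{k-1}$. Hence $q<R$, and
\[
q_k-q\;\ge\;1-q+\frac{(1+\alpha)q}{R-q}
\;=\;\frac{q^2-(R-\alpha)q+R}{R-q}
\;\ge\;\frac{R-(R-\alpha)^2/4}{R}\;>\;0.002 .
\]
It follows that $q_{L-1}\ge1+0.002\cdot1998>R$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $c_i=1.001^i$ for $i=0,\dots,m$, where $m$ is least with $c_m\ge4.43^{2000}$. Let $p\ge441(m+1)$, and fix a deterministic algorithm. The input has $H=\lceil500c_m\rceil$ consecutive phases. Put $\Lambda=H(m+1+p)$, and give type $i$ the capacity $B_i=\Lambda^{2i+1}$.

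A \emph{group of class $i$} consists of $\Lambda^{2i}$ identical jobs. Each phase will release at most $m+1+p$ groups. This gives two facts.
\begin{itemize}
\item[(F1)] One machine of type $i$ can simultaneously run all jobs of class at most $i$ in the whole input.
\item[(F2)] Running a group of class $i$ using only types below $i$ costs at least $\Lambda p\ge9c_mp$.
\end{itemize}

Phase $\nu$ uses a spacing $\Delta_\nu$, defined backwards by $\Delta_\nu=4p+(p+1)\sum_{\nu'>\nu}\Delta_{\nu'}$. The phase will last at most $(p+1)\Delta_\nu$ timeslots. For each phase we will find a number $b$, with $p\le b\le2c_mp$, such that:
\begin{itemize}
\item[(a)] the jobs that are both released and due in the phase can be scheduled at cost at most $b$;
\item[(b)] the algorithm pays at least $4.41\,b$ during the timeslots of the phase.
\end{itemize}
Consider a phase that starts at time $t$ and has spacing $\Delta$.

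\emph{Step 1: bidding.} The adversary simulates the algorithm on the following continuation. For $i=0,\dots,m$, a group of class $i$ is released at time $t+i$ with deadline $t+i+p-1$, so it must start at once.

Suppose that, for some $i$, this group is run only on types below $i$. Then the adversary releases the groups up to class $i$ and ends the phase at time $t+i+p-1$. By (F1) and (F2), we can take $b=c_i(p+m+1)$.

Otherwise, set $i_1=0$. Given $i_k$, choose a machine $Y_k$ of some type $y_k\ge i_k$ that receives a job of the group of class $i_k$. Set $i_{k+1}=y_k+1$, and repeat until $y_k=m$. Apply Lemma~\ref{lem:bid} to the numbers $x_k=c_{y_k}$, and let $k$ be the index it provides. Write
\[
i=i_k,\qquad u=c_i,\qquad x=x_k,\qquad S=x_1+\dots+x_k .
\]
Since $u\le1.001\,x_{k-1}$, we have
\begin{equation}\label{eq:bid}
S+\alpha x\ge4.42\,u .
\end{equation}

The adversary releases only the groups of classes $0,\dots,i$. Up to time $t'=t+i$, the algorithm acts as in the simulation. The machines $Y_1,\dots,Y_k$ have distinct types, and each runs a chosen job for $p$ timeslots. This accounts for a cost of $Sp$. Among these machines, only $Y_k$ has type at least $i$.

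\emph{Step 2: flexible jobs.} Let $a=\lceil\alpha p\rceil$. For $s=1,\dots,a$, the adversary releases a group $F_s$ of class $i$ at time $t'+s$, with deadline $t'+s\Delta$. Let $\sigma\in\{0,\dots,2p-1\}$ be the largest value such that $Y_k$ starts a job at time $t'+\sigma$. Such a value exists, because $Y_k$ starts a job at $t'$. By time $t'+\sigma+p-1$, machine $Y_k$ has been busy for at least $\min\{\sigma,p\}$ timeslots beyond the $p$ already counted.

\emph{Case 1: $\sigma\ge a$.} The phase ends at time $t'+3p-1$, before any $F_s$ is due. Property (a) holds with $b=u(p+m+1)$, using one machine of type $i$. By \eqref{eq:bid}, the algorithm pays at least $(S+\alpha x)p\ge4.42\,up$. This is at least $4.41\,b$, since $p\ge441(m+1)$.

\emph{Case 2: $\sigma<a$.} The phase ends at the deadline of $F_{\sigma+1}$. One machine of type $i$ can start the groups of Step 1, and the groups $F_1,\dots,F_{\sigma+1}$, at their release times. So (a) holds with $b=u(p+\sigma+m+1)$.

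If the algorithm runs $F_{\sigma+1}$ only on types below $i$, then (b) follows from (F2). Otherwise, some job of $F_{\sigma+1}$ runs on a machine of type at least $i$. Either that machine is not among $Y_1,\dots,Y_k$, or it is $Y_k$ and, by the definition of $\sigma$, the job starts at time $t'+2p$ or later. In both cases the job adds a cost of at least $up$ that has not been counted. So the algorithm pays at least $Sp+x\sigma+up$.

We claim that
\[
Sp+x\sigma+up\ge4.42\,u(p+\sigma).
\]
Both sides are affine in $\sigma$, and $0\le\sigma<\alpha p$, so it suffices to check the two endpoints. At $\sigma=\alpha p$, the claim follows from \eqref{eq:bid} and $4.42\,\alpha<1$. At $\sigma=0$, it follows because $S\ge x$ and \eqref{eq:bid} give $S\ge4.42\,u/(1+\alpha)>3.42\,u$. Finally, $4.42\,u(p+\sigma)\ge4.41\,b$, which proves (b).

\emph{Summing over phases.} In every case the phase lasts at most $(p+1)\Delta$ timeslots, and $p\le b\le2c_mp$.

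A job of phase $\nu$ that is not due within that phase is due more than $\Delta_\nu-3p$ timeslots after its end. The later phases last at most $\Delta_\nu-4p$ timeslots in total. So by (F1), all such jobs can be run together after the last phase, on one machine of type $m$, at cost $c_mp$.

Let $\Sigma\ge Hp$ be the sum of the numbers $b$ over all phases. Then $\OPT\le\Sigma+c_mp\le1.002\,\Sigma$. The algorithm pays at least $4.41\,\Sigma>4.4\,\OPT$.
\end{proof}

\section{Conclusion and Future Directions}

The optimal deterministic competitive ratio for unit-processing-time jobs on heterogeneous machines is $4$. Three questions remain open.

First, for unit jobs and arbitrary machine types, the optimal randomized ratio lies between $e$ and $4$. We do not know whether the concavity assumption in Theorem~\ref{thm:concave} can be dropped.

Second, for large $p$ the optimal deterministic ratio lies between $4.4$ and $8$. Our algorithm allows every machine to run for $2p-1$ timeslots, and a better algorithm may have to decide adaptively which machines to keep running.

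Third, our preprocessing is polynomial in the capacities, but not in the length of their binary encoding. It would be interesting to attain the ratio $4$ with preprocessing that is polynomial in that length.

\appendix

\section{Computing the ladder}\label{app:ladder}

We use the notation of the proof of Lemma~\ref{lem:ladder}, and first show that $G(i_0c_*)\le\Bmax^2$.

Let $M$ attain $G(i_0c_*)$, and suppose that $M$ has more than $B_*$ machines. Any $B_*$ integers contain a nonempty subfamily whose sum is divisible by $B_*$. So there is a nonempty $Q\subsetneq M$ with $B(Q)=sB_*$ for an integer $s\ge1$. By the choice of type $*$, we have $c(Q)\ge sc_*$, and hence
\[
0<w(M-Q)\le(i_0-s)c_* .
\]
It follows that $i_0-s\ge1$ and $\delta(i_0-s)\ge\delta(i_0)$, contradicting the choice of $i_0$. Thus $M$ has at most $B_*$ machines, and the bound follows.

Let $W(x)$ be the least weight of a multiset with capacity at least $x$, so that $W(0)=0$. For $x\ge1$,
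\[
W(x)=\min_k\,\bigl(c_k+f_k(x)\bigr),
\]
where $f_k(x)$ is the least cost of capacity at least $x$ using only types of cost at most $c_k$. The usual knapsack dynamic program finds these values for all $x\le\Bmax^2$ with $O(K\Bmax^2)$ arithmetic operations, and allows the minimizing multisets to be recovered.

Put $i(x)=\max\{1,\lceil W(x)/c_*\rceil\}$. For every $x$ we have $x-i(x)B_*\le\delta(i(x))$. For $x=G(i_0c_*)$ we have $i(x)\le i_0$, and so $x-i(x)B_*\ge\delta(i_0)$. Hence $i_0$ is the least value of $i(x)$ over those $x\in\{0,\dots,\Bmax^2\}$ that maximize $x-i(x)B_*$.

The finite part of the ladder has at most $G(i_0c_*)\le\Bmax^2$ terms, and each step of its construction can be read from the table. All later terms are equal to $*$.

\end{document}
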